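\documentclass[11pt]{amsart}
\usepackage{amssymb}

\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\re}{\operatorname{Re}}
\numberwithin{equation}{section}

\title[An explicit Forn\ae ss--Wold domain]{An explicit domain for the theorem of Forn\ae ss and Wold on the squeezing function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Forn\ae ss and Wold showed, by an infinite gluing procedure, that the squeezing function may tend to one at the boundary of a bounded convex $C^2$-smooth domain which is not strictly pseudoconvex. We give a short, self-contained proof, using a domain defined by one explicit inequality.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\mathbb C^n$ be a bounded domain, and let $\mathbb B^n$ be the unit ball. The squeezing function of $\Omega$, introduced in \cite{DGZ1}, is
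\begin{equation}
S_\Omega(p):=\sup_f\,\sup\{r>0: r\mathbb B^n\subset f(\Omega)\},
\end{equation}
where $f$ runs through the injective holomorphic maps $\Omega\to\mathbb B^n$ with $f(p)=0$. It tends to one at the boundary of a strictly pseudoconvex domain (see \cite{DGZ2}, \cite{DFW1}, \cite{KZ}). Zimmer proved the converse for convex domains of class $C^\infty$ \cite{Z1} and then of class $C^{2,\alpha}$ \cite{Z2}, and a recent preprint of Qin \cite{Qin} treats pseudoconvex domains of class $C^{2,\alpha}$. The subject of this note is the theorem of Forn\ae ss and Wold \cite{FW2} that the converse fails in class $C^2$.

\begin{theorem}[Forn\ae ss--Wold]\label{main}
For each $n\geq2$ there is a bounded convex domain $\Omega\subset\mathbb C^n$ with $C^2$-smooth boundary such that
\begin{equation}
\lim_{p\to b\Omega}S_\Omega(p)=1,
\end{equation}
although $\Omega$ is not strictly pseudoconvex.
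\end{theorem}

We will show that, with $x=\re z_1$, one may take
\begin{equation}\label{domain}
\Omega=\{z\in\mathbb C^n: x>0,\ |z|^2<x\log(100/x)\}.
\end{equation}

The domain in \cite{FW2} is obtained by gluing infinitely many pieces of spheres of growing radii. The proof there requires curvature estimates for the glued surfaces, boundary estimates from \cite{FW1}, their stability under each new gluing, and a passage to the limit. None of this is needed for \eqref{domain}. The degenerate point, where the difficulty lies, is handled by one linear fractional map and the Cauchy--Schwarz inequality (Lemma \ref{estimate}). At the other boundary points the limit is already known, but we include a direct argument (Lemma \ref{other}), so that nothing about the squeezing function is used beyond its definition.

The idea of comparing the domain with circumscribed balls whose radii tend slowly to infinity comes from \cite{FW2}. Bounding the squeezing function by estimating an automorphism of the ball on the boundary of the domain follows \cite{FW1}. Logarithmic factors occur in the examples of lower regularity in \cite[Section 3]{DFW2} and \cite[Section 4]{FW2}. Two questions are listed at the end.

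\section{The construction}

\subsection{The domain and its boundary}

Set $h(x)=x\log(100/x)$ for $x>0$ and $h(0)=0$, and on the half-space $\{x\geq0\}$ set
\[
\rho(z)=|z|^2-h(x).
\]
The function $h$ is continuous, concave and bounded above. Hence $\Omega=\{\rho<0\}$ is a bounded convex domain, and $\rho=0$ on $b\Omega$. The origin is a boundary point, and it is the only one with $x=0$. At the other boundary points $\rho$ is smooth, and $d\rho\neq0$ because a critical point of a convex function is a minimum.

\begin{lemma}\label{flat}
The boundary $b\Omega$ is of class $C^2$ near the origin, and its Levi form vanishes at the origin.
\end{lemma}

\begin{proof}
The function $h$ is strictly increasing on $[0,1]$. If $\phi$ is its inverse, then near the origin $\Omega$ is given by $\phi(|z|^2)-x<0$. For $t=h(s)$ and $\lambda=\log(100/s)$, where $0<s<1$, we have
\[
\phi'(t)=\frac1{\lambda-1},\qquad t\phi''(t)=\frac{\lambda}{(\lambda-1)^3},
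\]
and both expressions tend to zero with $t$. Regard $z\neq0$ as a vector in $\mathbb R^{2n}$ and put $t=|z|^2$. The gradient of $\phi(|z|^2)$ is $2\phi'(t)z$, and its Hessian is $2\phi'(t)I+4\phi''(t)zz^T$. Both tend to zero as $z\to0$. So $\phi(|z|^2)-x$ is a $C^2$ function near the origin, with differential $-dx$ and vanishing Hessian at the origin.
\end{proof}

\subsection{Estimating the squeezing function}

Fix $p\in\Omega$, and set
\[
a=\re p_1,\qquad L=\log(100/a),\qquad \delta=-\rho(p)=aL-|p|^2>0.
\]
From $a^2\leq|p|^2<aL$ we get $100=ae^L<Le^L$, and so $L>3$. This is the only purpose of the constant $100$.

For $z\in\overline\Omega$ we write $v=z-p$. Expanding $\rho$ about $p$ gives the identity
\begin{equation}\label{expansion}
\rho(z)=-\delta-2\re\ell(v)+|v|^2+E,
\end{equation}
where
\[
\ell(v)=\frac{L-1}{2}\,v_1-\sum_{j=1}^n\overline p_jv_j,
\qquad E=x\log\frac xa-(x-a),
\]
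with $E=a$ when $x=0$. The inequalities $1-1/t\leq\log t\leq t-1$ show that
\begin{equation}\label{remainder}
0\leq E\leq\frac{(x-a)^2}{a}\leq\frac{|v_1|^2}{a}.
\end{equation}
Since $\rho\leq0\leq E$ on $\overline\Omega$, it follows from \eqref{expansion} that
\begin{equation}\label{denominator}
\re(\delta+\ell(v))\geq\tfrac12(\delta+|v|^2)>0\qquad\text{on }\overline\Omega.
\end{equation}
If $E$ is omitted, then \eqref{expansion} becomes the defining function of a ball containing $\Omega$. Our embedding is the usual map from this ball onto $\mathbb B^n$ which sends $p$ to $0$.

\begin{lemma}\label{estimate}
For every $p\in\Omega$ we have
\[
S_\Omega(p)\geq\frac{L-1}{L+1}.
\]
\end{lemma}

\begin{proof}
Choose $A\in GL_n(\mathbb C)$ such that $|Av|^2=|\ell(v)|^2+\delta|v|^2$ for all $v$, and set
\[
F(z)=\frac{Av}{\delta+\ell(v)}.
\]
By \eqref{denominator} this map is holomorphic near $\overline\Omega$, and $F(p)=0$. It is injective, since $u=A^{-1}F(z)$ determines $v=\delta u/(1-\ell(u))$. On $b\Omega$ we have $\rho=0$, so multiplying \eqref{expansion} by $\delta$ gives
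\begin{equation}\label{identity}
|\delta+\ell(v)|^2=|Av|^2+\delta E.
\end{equation}
For every $v\in\mathbb C^n$, the definition of $\ell$ and the Cauchy--Schwarz inequality give
\[
\frac{L-1}{2}|v_1|\leq|\ell(v)|+|p||v|
\leq\big(\delta+|p|^2\big)^{1/2}\Big(\frac{|\ell(v)|^2}{\delta}+|v|^2\Big)^{1/2}.
\]
As $\delta+|p|^2=aL$, this says that
\begin{equation}\label{key}
\frac{\delta|v_1|^2}{a}\leq\frac{4L}{(L-1)^2}\,|Av|^2.
\end{equation}
Combining \eqref{remainder}, \eqref{identity} and \eqref{key}, we find that on $b\Omega$
\[
|Av|^2\leq|\delta+\ell(v)|^2\leq\Big(1+\frac{4L}{(L-1)^2}\Big)|Av|^2
=\Big(\frac{L+1}{L-1}\Big)^2|Av|^2.
\]
Thus $\frac{L-1}{L+1}\leq|F|\leq1$ on $b\Omega$, and Lemma \ref{boundary} below applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Section 2.1, the domain $\Omega$ is bounded, convex and $C^2$-smooth, and it is not strictly pseudoconvex at the origin. Since $b\Omega$ is compact, it remains to show that $S_\Omega(p)\to1$ as $p\to q$, for each $q\in b\Omega$. If $q=0$, then $L\to\infty$ and we use Lemma \ref{estimate}. If $q\neq0$, we use Lemma \ref{other} below.
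\end{proof}

\section{Lemmata}

\begin{lemma}\label{boundary}
Let $f:\overline\Omega\to\mathbb C^n$ be continuous, and holomorphic and injective on $\Omega$, with $f(p)=0$. If $0<r\leq|f|\leq R$ on $b\Omega$, then $S_\Omega(p)\geq r/R$.
\end{lemma}

\begin{proof}
The set $f(\Omega)$ is open, and so by the maximum principle it lies in $R\mathbb B^n$. The set $f(\Omega)\cap r\mathbb B^n=f(\overline\Omega)\cap r\mathbb B^n$ is nonempty, open and closed in $r\mathbb B^n$, so it is all of $r\mathbb B^n$. Now use the embedding $f/R$.
\end{proof}

Away from the origin $b\Omega$ is strongly convex, so the next lemma is a special case of results in \cite{DGZ2} and \cite{KZ}. We prove it by repeating the computation above with the classical modification: as in the Levi polynomial, the holomorphic quadratic part of $\rho$ is absorbed into the linear part. The notation of Section 2.2 remains in force.

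\begin{lemma}\label{other}
If $q\in b\Omega\setminus\{0\}$, then $S_\Omega(p)\to1$ as $p\to q$.
\end{lemma}

\begin{proof}
As $p\to q$ we have $\delta\to0$, while $a$ and $\|\ell\|=\frac12|\nabla\rho(p)|$ have positive limits. The $O$-terms below are therefore uniform for $p$ near $q$ and $z\in\overline\Omega$.

Let $w$ be the orthogonal projection of $v$ onto $\ker\ell$, so that $|w|\leq|v|$ and $|v-w|=O(|\ell(v)|)$. Set
\[
g=\ell(v)-\frac{w_1^2}{8a},\qquad D=|\delta+g|.
\]
Applying \eqref{key} to $w$ and using $L>3$, we get $|w_1|^2/a\leq3|w|^2$. Hence $|g-\ell(v)|\leq\frac38|v|^2$, and \eqref{denominator} gives $D\geq\frac12\delta+\frac18|v|^2$. Since also $|\ell(v)|\leq D+\delta+\frac38|v|^2$, we have
\begin{equation}\label{sizes}
\delta+|v|^2+|\ell(v)|=O(D).
\end{equation}

Next, $E=(\re v_1)^2/(2a)+O(|v|^3)$. This is Taylor's formula when $x\geq a/2$, and when $x<a/2$ it holds because $|v|>a/2$ and $0\leq E\leq a$. Replacing $v$ by $w$ in $|v|^2+(\re v_1)^2/(2a)$ causes an error $O(|v||\ell(v)|)$. By \eqref{sizes} both errors are $O(D^{3/2})$. As $2(\re w_1)^2=|w_1|^2+\re(w_1^2)$, the identity \eqref{expansion} becomes
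\begin{equation}\label{levi}
\rho(z)=-\delta-2\re g+|Bw|^2+O(D^{3/2}),
\end{equation}
where $B:\ker\ell\to\mathbb C^{n-1}$ is a complex linear isomorphism chosen so that $|Bw|^2=|w|^2+|w_1|^2/(4a)$.

Now set
\[
G(z)=\frac{(g,\sqrt\delta\,Bw)}{\delta+g}.
\]
This map is holomorphic near $\overline\Omega$, and $G(p)=0$. It is injective: its first component determines $g$, the remaining ones then determine $w$, and $g$ and $w$ determine $\ell(v)$ and hence $v$. On $b\Omega$, by \eqref{levi} and $D\geq\delta/2$,
\[
|G|^2-1=\frac{\delta\,(|Bw|^2-\delta-2\re g)}{D^2}
=O(\delta D^{-1/2})=O(\sqrt\delta).
\]
Lemma \ref{boundary} gives $S_\Omega(p)\geq1-O(\sqrt\delta)$.
\end{proof}

\section{Some open problems}

Since $\re p_1\leq|p|$, Lemma \ref{estimate} shows that
\[
1-S_\Omega(p)\leq\frac{2}{1+\log(100/|p|)}
\]
near the origin, however $p$ approaches it. We do not know whether a power rate can occur at a degenerate point.

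\begin{problem}
Let $q$ be a boundary point of a bounded convex $C^2$-smooth domain $U$, and suppose that $1-S_U(p)=O(|p-q|^\alpha)$ for some $\alpha>0$. Must $U$ be strictly pseudoconvex at $q$?
\end{problem}

An affirmative answer would settle the convex case of the following question of Forn\ae ss and Wold \cite[Problem 4.5]{FW2}, which our example does not address.

\begin{problem}
Can a bounded $C^2$-smooth domain which is biholomorphic to $\mathbb B^n$ have a boundary point with degenerate Levi form?
\end{problem}

\end{document}
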